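\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\MatT}{T}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Diag}{Diag}
\def\F{\mathbb{F}}
\def\calS{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Spaces of triangularizable matrices:\\ a short proof over all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field that has a quadratic extension. We give a one-page proof that a linear space of $n$-by-$n$ matrices, each of them triangularizable over $\F$, has dimension at most $\frac{n(n+1)}{2}$. This theorem is due to de Seguins Pazzis for $|\F|>2$, and he conjectured it for $\F_2$. Our proof counts vectors with entries $0$ and $1$, and it is the same for every field, $\F_2$ included. We also give a short proof of his classification of the irreducible spaces of maximal dimension over infinite fields, without using Atkinson's theorem.
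\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\F$ is a field and all vector spaces are finite-dimensional. We write $\Mat_n(\F)$ for the space of $n$-by-$n$ matrices over $\F$, and $E_{i,j}$ for its matrix units. The symmetric, upper-triangular and trace zero matrices form the subspaces $\Mats_n(\F)$, $\MatT_n(\F)$ and $\mathfrak{sl}_n(\F)$. Matrices act on columns, so that $\Mat_n(\F)=\End(\F^n)$.

\begin{Def}
A linear subspace of $\End(V)$ is \textbf{weakly triangularizable} if each of its elements is triangularizable over $\F$, that is, has a characteristic polynomial that splits over $\F$.
\end{Def}

\begin{Not}
The maximal dimension of such a subspace of $\Mat_n(\F)$ is written $t_n(\F)$, with $t_0(\F)=0$.
\end{Not}

The example of $\MatT_n(\F)$ gives $t_n(\F)\geq\binom{n+1}{2}$. The question of when equality holds, a relative of Gerstenhaber's theorem on nilpotent spaces \cite{Gerstenhaber}, was raised by de Seguins Pazzis in \cite{I}. The answer depends on whether $\F$ is \textbf{quadratically closed}, meaning that $\F[t]$ has no irreducible polynomial of degree $2$.

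\subsection{Main results}

\begin{theo}\label{theo:dim}
For every field $\F$ and every $n\geq 2$, the equality $t_n(\F)=\frac{n(n+1)}{2}$ holds if and only if $\F$ is not quadratically closed.
\end{theo}

One direction is immediate, as noted in \cite{I}: over a quadratically closed field, the space $\MatT_n(\F)+\F E_{2,1}$ is weakly triangularizable, and its dimension is $\binom{n+1}{2}+1$. What needs proof is the upper bound for the other fields.

Theorem \ref{theo:dim} is \cite[Theorem 1.1]{I}, except that finite fields of characteristic $2$ are excluded there. That paper has two separate arguments. When $\F$ contains a nonsquare, it runs an induction on families of subspaces called $2$-complexes. For infinite perfect fields of characteristic $2$, it proves the bound together with the classification of the extremal spaces, through Atkinson's theorem on spaces of bounded rank \cite{Atkinson}. The sequel \cite[Theorem 3.1]{III} gives one argument for all fields with more than three elements. It uses $3$-complexes, a covering lemma, a vanishing lemma for homogeneous polynomials and trace duality, and over $\F_4$ it also calls on the classification from \cite{I}. The field $\F_2$ is left as a conjecture in \cite{III}. The proof below needs none of these tools and settles that conjecture.

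We next turn to the case of equality.

\begin{Def}
A weakly triangularizable subspace of $\Mat_n(\F)$ is \textbf{optimal} if it has dimension $t_n(\F)$. It is \textbf{irreducible} if $\{0\}$ and $\F^n$ are the only subspaces invariant under all its elements.
\end{Def}

Any optimal space is similar to a space of block upper-triangular matrices whose diagonal blocks form irreducible spaces. By maximality, the blocks on and above the diagonal vary independently, those above it are arbitrary, and the diagonal spaces are optimal. It is therefore enough to describe the irreducible optimal spaces. The next statement combines Theorems 1.3 and 1.5 of \cite{I}.

\begin{theo}\label{theo:optimal}
Suppose that $\F$ is infinite and not quadratically closed, and let $\calS$ be an irreducible optimal subspace of $\Mat_n(\F)$, where $n\geq 1$.
\begin{enumerate}
\item[\textup{(a)}] If $\F$ contains a nonsquare, then $\calS$ is similar to $\Mats_n(\F)$.
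\item[\textup{(b)}] Otherwise $\F$ is perfect of characteristic $2$, and $\calS$ is $\Mat_1(\F)$ or $\mathfrak{sl}_2(\F)$.
\end{enumerate}
\end{theo}

In case (b) both spaces occur. Indeed, $\mathfrak{sl}_2(\F)$ has dimension $3$, it contains $E_{1,2}$ and $E_{2,1}$, and its characteristic polynomials $t^2-\lambda$ all split. We do not treat the classification over finite fields; for odd characteristic, see \cite{II}.

\subsection{Strategy, and plan of the article}

We keep the induction on $n$ from \cite[Section 2.1]{I}, in the form given in \cite[Section 2.2]{III}. It belongs to the adapted vectors method of \cite{few}, whose forerunners are the bounds for spaces of matrices with no nonzero eigenvalue \cite{Quinlan,rank}. The induction requires a line that contains the ranges of few operators of $\calS$, and the whole difficulty in \cite{I,III} is to find that line.

Our contribution is a direct way of finding it. If there is no such line, two applications of a counting lemma give vectors $y$ and $z$ at which the elements of $\calS$ take arbitrary prescribed values. We then prescribe a companion matrix on the plane spanned by $y$ and $z$. The counting lemma rests on the classical fact, familiar from Freivalds's test \cite{Freivalds}, that a nonzero linear form vanishes on at most half of $\{0,1\}^n$. Companion matrices are also used in the Erasure Lemma of \cite{I}; here size $2$ is enough.

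Section \ref{section:dim} contains the complete proof of Theorem \ref{theo:dim}. Section \ref{section:optimal} proves Theorem \ref{theo:optimal}. It starts from a polynomial vector in the kernel of a generic matrix, a standard device for spaces of bounded rank and intransitive spaces (compare \cite{Atkinson,units}). The obstruction on planes then shows that this vector has degree at most $1$, and this step replaces Atkinson's theorem.

\section{Weakly adapted vectors}\label{section:dim}

In this section $V$ is a vector space of dimension $n\geq 1$ over $\F$.

\begin{Not}
For a linear subspace $\calS$ of $\End(V)$ and vectors $x,y\in V$, put
$$\calS^x:=\{u\in\calS : u(V)\subseteq \F x\},\qquad \calS_y:=\{u\in\calS : uy=0\},$$
and $\calS y:=\{uy : u\in\calS\}$. Following \cite{III}, we call a nonzero vector $x$ \textbf{weakly adapted} to $\calS$ if $\dim\calS^x\leq 1$.
\end{Not}

\subsection{The key proposition, and how it gives Theorem \ref{theo:dim}}

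\begin{prop}\label{prop:key}
If $\F$ is not quadratically closed, then every weakly triangularizable subspace of $\End(V)$ has a weakly adapted vector.
\end{prop}

Let $\calS\subseteq\End(V)$ be a weakly triangularizable subspace, and let $x\neq 0$. The operators $u\in\calS$ with $ux\in\F x$ form a subspace of codimension at most $n-1$ in $\calS$. They induce a weakly triangularizable space of endomorphisms of $V/\F x$, and those that induce $0$ are exactly the elements of $\calS^x$. Therefore
\begin{equation}\label{eq:count}
\dim\calS\leq (n-1)+\dim\calS^x+t_{n-1}(\F).
\end{equation}
If $\F$ is not quadratically closed, Proposition \ref{prop:key} lets us take $x$ weakly adapted. This gives $t_n(\F)\leq n+t_{n-1}(\F)$ for all $n\geq 1$, hence $t_n(\F)\leq\binom{n+1}{2}$, and Theorem \ref{theo:dim} follows.

\subsection{Two lemmas}

\begin{lemma}[Cube Lemma]\label{lemma:cube}
Let $\calS$ be any linear subspace of $\End(V)$ such that $\calS^x\neq\{0\}$ for all $x\neq 0$. Then $\calS y=V$ for some $y\in V$.
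\end{lemma}

\begin{proof}
Identify $V$ with $\F^n$ and let $Q:=\{0,1\}^n\subseteq V$. A nonzero linear form $f$ vanishes on at most half of $Q$. Indeed, choose a coordinate whose coefficient in $f$ is nonzero, and pair the points of $Q$ that differ only in that coordinate; then $f$ vanishes on at most one point of each pair.

For each of the $2^n-1$ nonzero points $x\in Q$, choose a nonzero linear form $f_x$ such that the operator $v\mapsto f_x(v)\,x$ lies in $\calS$. Each $f_x$ is nonzero on at least half of $Q$. By averaging, some $y\in Q$ satisfies $f_x(y)\neq 0$ for at least $(2^n-1)/2$ of these points $x$, hence for at least $2^{n-1}$ of them. All those points lie in the subspace $\calS y$, and so does $0$. Thus $\calS y$ contains more than half of $Q$. No nonzero linear form can then vanish on $\calS y$, so $\calS y=V$.
\end{proof}

\begin{lemma}[Companion Lemma]\label{lemma:companion}
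Suppose that $\F$ is not quadratically closed, and let $\calS$ be a weakly triangularizable subspace of $\End(V)$. If $y\in V$ and $z\in\calS y$, then $\calS_y z\neq V$.
\end{lemma}

\begin{proof}
Suppose that $\calS_y z=V$. Then $z\notin\F y$, and $y\neq 0$ since $z\in\calS y$. So $y$ and $z$ span a plane. Fix an irreducible polynomial $t^2-at-b$. Choose $u\in\calS$ with $uy=z$, and then $v\in\calS_y$ with $vz=by+az-uz$. The operator $u+v\in\calS$ acts by
$$y\mapsto z,\qquad z\mapsto by+az.$$
Its characteristic polynomial is therefore divisible by $t^2-at-b$, and does not split. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Let $\calS$ be weakly triangularizable, and suppose that $\dim\calS^x\geq 2$ for all $x\neq 0$. The Cube Lemma gives a vector $y$ with $\calS y=V$. For each $x\neq 0$, the linear map $u\mapsto uy$ sends $\calS^x$ into the line $\F x$, so its kernel $(\calS_y)^x$ is nonzero. Hence the Cube Lemma also applies to $\calS_y$, and gives a vector $z$ with $\calS_y z=V$. As $z\in V=\calS y$, this contradicts the Companion Lemma. \qed

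\medskip
The proof of Theorem \ref{theo:dim} is complete.

\begin{Rem}
We only used that one fixed quadratic polynomial divides no characteristic polynomial in $\calS$, a property inherited by the induced space on $V/\F x$. So we have proved more. Over any field, given any monic $q\in\F[t]$ of degree $2$, each subspace of $\Mat_n(\F)$ of dimension greater than $\binom{n+1}{2}$ contains a matrix whose characteristic polynomial is a multiple of $q$.
\end{Rem}

\section{Optimal spaces over infinite fields}\label{section:optimal}

\subsection{Setting up}

We now prove Theorem \ref{theo:optimal}. Let $\F$ be infinite and not quadratically closed. If every element of $\F$ is a square, then the characteristic is $2$ by the quadratic formula, and $\F$ is perfect.

Let $\calS$ be an irreducible optimal subspace of $\Mat_n(\F)$, and put $V:=\F^n$. The case $n=1$ is trivial, so let $n\geq 2$. Since $\dim\calS=\binom{n+1}{2}$ and $t_{n-1}(\F)=\binom n2$, inequality \eqref{eq:count} shows that
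\begin{equation}\label{eq:nonzero}
\calS^x\neq\{0\}\quad\text{for all } x\neq 0.
\end{equation}
We will use two elementary facts on symmetric matrices. First, the matrices $xx^T$, $x\in V$, span $\Mats_n(\F)$: take $x=e_i$ and $x=e_i+e_j$ in the standard basis. Second, $\Mats_n(\F)v=V$ for all $v\neq 0$: if $v_i\neq 0$, apply $E_{i,i}$ and the matrices $E_{i,j}+E_{j,i}$ to $v$.

\subsection{Finding a symmetric form}

\begin{claim}\label{claim:C}
There is a nonzero matrix $C\in\Mat_n(\F)$ such that $\Mats_n(\F)\,C\subseteq\calS$.
\end{claim}

\begin{proof}
Let $R:=\F[X_1,\dots,X_n]$. As $\F$ is infinite, we identify $R$ with the ring of polynomial functions on $V$. Choose linear equations for $\calS$ in $\Mat_n(\F)$. For $x,v\in V$, the condition $xv^T\in\calS$ then reads $A(x)v=0$, where $A$ is a matrix with $n$ columns whose entries are linear forms in $R$.

By \eqref{eq:nonzero}, $A(x)$ has rank less than $n$ for every $x$. So all $n$-by-$n$ minors of $A$ vanish in $R$, and $Ap=0$ for some nonzero $p\in R^n$. The homogeneous components of $p$ are solutions too. We may therefore take a nonzero homogeneous solution $p$ of least degree $d$. By minimality, its entries have no common irreducible factor, and by construction
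\begin{equation}\label{eq:p}
x\,p(x)^T\in\calS\quad\text{for all } x\in V.
\end{equation}

We show that $d\leq 1$. For $y\in V$, put $p_y:=p^Ty\in R$, and fix $y$ with $p_y\neq 0$. For each irreducible factor $r$ of $p_y$, the vectors $z$ such that $r$ divides $p_z$ form a proper subspace of $V$. Finitely many proper subspaces do not cover $V$, so we can choose $z$ with $p_z$ coprime to $p_y$.

By the Companion Lemma, the map $u\mapsto(uy,uz)$ from $\calS$ to $V\times V$ is not surjective. Hence there are linear forms $\varphi,\psi$ on $V$, not both zero, with $\varphi(uy)+\psi(uz)=0$ for all $u\in\calS$. Taking for $u$ the matrices \eqref{eq:p}, we obtain
$$p_y\,\varphi+p_z\,\psi=0\quad\text{in } R.$$
Here $\psi\neq 0$, since otherwise $\varphi=0$ as well. By coprimality $p_y$ divides $\psi$, and so $d\leq 1$.

If $d=0$, replace $p$ with $X_1p$, which preserves \eqref{eq:p}. Now $p(x)^T=x^TC$ for a nonzero matrix $C$. Thus $xx^TC\in\calS$ for all $x\in V$, and these matrices span $\Mats_n(\F)\,C$.
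\end{proof}

\begin{claim}\label{claim:invertible}
The matrix $C$ is invertible and symmetric, and $\calS=\Mats_n(\F)\,C$.
\end{claim}

\begin{proof}
Let $y\in\Ker C$ and $z\in\calS y$. We have $\Mats_n(\F)\,C\subseteq\calS_y$. If $Cz\neq 0$, then $\calS_y z\supseteq\Mats_n(\F)\,Cz=V$, which the Companion Lemma forbids. So $\Ker C$ is invariant under $\calS$. As $C\neq 0$ and $\calS$ is irreducible, $C$ is invertible. Comparing dimensions gives $\calS=\Mats_n(\F)\,C$.

The space $\calS+\F I_n$ is weakly triangularizable, so $I_n\in\calS$ by optimality. Hence $C^{-1}$ is symmetric, and so is $C$.
\end{proof}

\subsection{Identifying the form}

This last step essentially follows \cite[Section 3.3]{I}. For invertible $P$ we have
$$P^{-1}\bigl(\Mats_n(\F)\,C\bigr)P=\Mats_n(\F)\,(P^TCP),$$
so a congruence on $C$ amounts to a similarity on $\calS$.

\medskip
\noindent\textbf{Case 1: $x^TCx\neq 0$ for some $x$.}
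Over any field, a symmetric matrix with this property is congruent to a diagonal one (see \cite{Albert} for characteristic $2$). So assume that $C=\Diag(c_1,\dots,c_n)$. For $i\geq 2$, the matrix $(E_{1,i}+E_{i,1})C\in\calS$ has characteristic polynomial $t^{n-2}(t^2-c_1c_i)$. Thus each $c_i/c_1$ is a square, $C$ is congruent to $c_1I_n$, and $\calS$ is similar to $\Mats_n(\F)$.

Considering $aE_{1,1}+b(E_{1,2}+E_{2,1})$, we then see that $t^2-at-b^2$ splits for all $a,b\in\F$. Since $\F$ is not quadratically closed, it must contain a nonsquare.

\medskip
\noindent\textbf{Case 2: $x^TCx=0$ for all $x$.}
Then $C=C^T=-C$, so the characteristic is $2$. Suppose that $n\geq 3$. There are independent vectors $y,z$ with $y^TCz=0$, and the form defined by $C$ vanishes on the plane $W$ that they span. For $v\in W$ and $w\in V$, the matrix $(vw^T+wv^T)C\in\calS$ acts on $W$ by
$$e\mapsto(w^TCe)\,v.$$
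As $C$ is invertible, these maps span $\End(W)$. So every endomorphism of $W$ is the restriction of an element of $\calS$, including one with irreducible characteristic polynomial. This is impossible.

Hence $n=2$, the matrix $C$ is a scalar multiple of $E_{1,2}+E_{2,1}$, and $\calS=\mathfrak{sl}_2(\F)$. Considering $E_{1,2}+\lambda E_{2,1}$, we see that every $\lambda\in\F$ is a square.

\medskip
Thus Case 1 holds when $\F$ contains a nonsquare, and Case 2 holds otherwise. This proves Theorem \ref{theo:optimal}. \qed

\end{document}
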